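# The skin effect for all times: passive impedance conditions of every order, and Leontovich's condition on Lipschitz conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the time-dependent Maxwell and wave equations with an obstacle of conductivity $\varepsilon^{-2}$. For every smooth obstacle and every $N$ we construct an explicit passive impedance condition whose error in the energy norm is $O(\varepsilon^N\min\{1,\varepsilon(1+t)\})$ for all $t\ge0$, for sources with sufficiently many vanishing time moments. No condition on the shape is needed, and the bound is sharp. On bounded time intervals no moment condition is needed. We also justify Leontovich's condition, for all times, on every Lipschitz conductor, with an algebraic rate on polyhedra.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz open set with boundary $\Gamma$ and outer normal $\nu$. Its exterior $O=\mathbb R^n\setminus\overline\Omega$ may be trapping and may contain closed cavities. For $p$-forms, $0\le p<n$, consider

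$$\partial_t^2u+\varepsilon^{-2}1_\Omega\,\partial_tu+d^*du=f\quad\text{in }\mathbb R^n,\qquad u=0\text{ for }t\le0,\tag{1}$$

where $f$ vanishes in $\Omega$. Write $\gamma u$ for the tangential trace, and put $\partial_\nu u=\nu\lrcorner du$. Forms let us treat two cases at once.

* For $p=0$, (1) is the wave equation with a strongly absorbing obstacle studied in [NN].
* For $p=1$ and $n=3$, it is Maxwell's system for $E=\partial_tu$ and $H=-\operatorname{curl}u$. Here $\partial_\nu u=\nu\times H$.

An impedance condition replaces (1) by the exterior problem

$$\partial_t^2v+d^*dv=f\ \text{ in }O,\qquad \gamma v=\mathcal D(\partial_t)\,\partial_\nu v\ \text{ on }\Gamma,\qquad v=0\text{ for }t\le0,\tag{2}$$

where $\mathcal D(s)$ is a function of the Laplace variable. The perfect conductor is $\mathcal D=0$. Leontovich's condition is $\mathcal D=\varepsilon s^{-1/2}$, which for Maxwell reads $E_{\rm tan}=\varepsilon\partial_t^{1/2}(\nu\times H)$.

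We write $\|\cdot\|_U$ for the $L^2(U)$ norm, and $\|v(t)\|_{\mathcal E}^2=\|\partial_tv(t)\|_O^2+\|dv(t)\|_O^2$.

### 1.2 Previous results

At a fixed frequency and for smooth $\Gamma$, Haddar, Joly and Nguyen [HJN1, HJN2] justified the skin expansion to all orders, and impedance conditions of orders up to 3. Their third-order Maxwell condition already needed a regularization.

In the time domain, Nguyen and Nguyen [NN] proved an $O(\varepsilon^{N+1})$ error for $N=0,1$. Their result concerns the scalar equation, smooth star-shaped obstacles, bounded time intervals, and regions away from $\Gamma$. They left orders 2 and 3 open. The papers [BLN, NKL] treat well-posedness and discretization of (2) for low-order conditions.

For Lipschitz conductors, Caloz, Dauge and Péron [CDP] proved bounds on the time-harmonic field that are uniform in $\varepsilon$. For two-dimensional corners, [B] gives a heuristic multiscale expansion, and [DD] gives corner asymptotics at fixed conductivity.

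I know of no earlier time-domain bound on $u-v$ for Maxwell's equations or for $N\ge2$, and of none that is uniform in time. Nor do I know a justification of Leontovich's condition for Maxwell's equations on Lipschitz or polyhedral conductors, even at one frequency.

### 1.3 New results

For $\operatorname{Re}s>0$ put
$$\delta=\varepsilon s^{-1/2},\qquad z=\varepsilon s^{1/2}.$$
For smooth $\Gamma$, a recursion in §6 defines differential operators $P_j$ on $\Gamma$, of order at most $j$, with $P_0=I$. The truncated skin expansion of order $N$ is $\delta(I+Q_N)$, where
$$Q_N=\sum_{1\le j+2l\le N-1}\binom{-(j+1)/2}{l}\delta^jz^{2l}P_j .$$

This truncation can be violently unstable. Take $p=0$, $N=3$ and a half-space. A mode $e^{st+i\xi\cdot x'}$ exists when
$$1+\delta\bigl(1-\tfrac12\delta^2|\xi|^2-\tfrac12z^2\bigr)\sqrt{s^2+|\xi|^2}=0.$$
For $|\xi|=\varepsilon^{-2}$, the intermediate value theorem gives a root $s=a\varepsilon^{-2}$ with a fixed $a\in(0,1)$.

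We therefore filter it. Let $L=I+d_\Gamma d_\Gamma^*+d_\Gamma^*d_\Gamma$ and set

$$\mathcal D_N=\delta\Bigl(I+Q_N\,\Phi(M\delta^2L)\,\Phi(Mz^2)\Bigr),\qquad \Phi(x)=\Bigl(1-\Bigl(\frac{x}{1+x}\Bigr)^N\Bigr)^N.\tag{3}$$

The symbol $\mathcal D_1$ is Leontovich's. Since $\Phi$ is a polynomial in $(1+x)^{-1}$, the filters amount to finitely many surface heat equations and ordinary differential equations.

Fix a ball $B_0\supset\overline\Omega$. An *$m$-source* is a function $f=\partial_t^mF$, where $F\in C^\infty(\mathbb R;H^q(O))$ has compact support in $[0,\infty)\times\overline{B_0}$. It may touch $\Gamma$. Put
$$[f]_{m,q}=\sum_{j\le2m}\|\partial_t^jF\|_{L^1(\mathbb R;H^q(O))},\qquad \theta_\varepsilon(t)=\min\{1,\varepsilon(1+t)\}.$$
Constants $C$ are independent of $\varepsilon\in(0,1]$, $t\ge0$ and $f$.

**Theorem 1 (every order).** *Let $\Gamma$ be smooth and $N\ge1$. Fix $M$ sufficiently large, depending on $\Gamma$ and $N$.*

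*(a) For every $\varepsilon>0$, problem (2) with $\mathcal D=\mathcal D_N$ is well posed and passive. In particular $\|v(t)\|_{\mathcal E}\le\int_0^t\|f\|_O$.*

*(b) There is an $m$ such that, for all $m$-sources and all $t\ge0$,*
$$\|(u-v)(t)\|_{\mathcal E}\le C\,\varepsilon^N\theta_\varepsilon(t)\,[f]_{m,3N+2}.$$

**Theorem 2 (rough conductors).** *Let $\Gamma$ be Lipschitz, and let $v$ satisfy Leontovich's condition.*

*(a) There are an integer $m$ and a bounded function $\mu$, with $\mu(\varepsilon)\to0$ as $\varepsilon\to0$, such that the following holds. For each open $O'\subset O$ at positive distance from $\Gamma$, all $m$-sources and all $t\ge0$,*
$$\|\partial_t(u-v)(t)\|_O+\|d(u-v)(t)\|_{O'}\le C\mu(\varepsilon)\theta_\varepsilon(t)[f]_{m,0},$$
$$\|d(u-v)(t)\|_O\le C\bigl(\mu(\varepsilon)\theta_\varepsilon(t)\bigr)^{1/2}[f]_{m,0}.$$

*(b) For every $f\in L^1((0,\infty);L^2(O))$, we have $\sup_{t\ge0}\|(u-v)(t)\|_{\mathcal E}\to0$ as $\varepsilon\to0$.*

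*(c) Let $\Omega$ be a Lipschitz polygon or polyhedron. Let $A_0$ be $d^*d$ in $O$ with the condition $\gamma u=0$. Suppose that $r_0\in(\frac12,1)$ and that $d(A_0+1)^{-1}$ maps $L^2(O)$ boundedly into $H^{r_0}(O\cap B_0)$. Then (a) holds with $\mu(\varepsilon)=\varepsilon^{2r-1}$ for every $r\in(\frac12,r_0)$.*

For the wave and Maxwell equations such an $r_0$ always exists [D; ABDG, Prop. 3.7]. For a cube, the known singular exponents [D, CD] allow every $r<2/3$. So on bounded time intervals the error in the electric field is $o(\varepsilon)$ for every Lipschitz conductor, and $O(\varepsilon^a)$ for every $a<4/3$ for a cube.

**Theorem 3 (complements).**

*(a) On an interval $[0,T]$, Theorems 1(b) and 2(a),(c) hold for every smooth source supported in $[0,\infty)\times\overline{B_0}$, with $[f]_{m,q}$ replaced by $C_T\|f\|_{W^{m,1}((0,T+1);H^q(O))}$.*

*(b) Suppose that for each ball $B$,*
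$$\|1_B(A_0+s^2)^{-1}1_B\|\le C(|s|+|s|^{-1})^C\qquad(0<\operatorname{Re}s\le1).$$
*Then $\theta_\varepsilon(t)$ can be replaced by $\varepsilon$ for all $t\ge0$.*

*(c) Theorem 1(b) is sharp. Let $p=0$, $n=3$ and $\Omega=\{1<|x|<2\}$. For each $N\ge0$, with $\mathcal D_0=0$, and each $m$, there are an $m$-source and constants $c,T_0>0$ such that*
$$\frac1T\int_0^\infty e^{-t/T}\|(u-v)(t)\|_{\mathcal E}\,dt\ge c\,\varepsilon^{N+1}T\qquad(T_0\le T\le1/\varepsilon).$$

Theorems 1 and 3(a) give the optimal rate sought in [NN], at every order and up to the boundary. The case $N=0$ of 3(c) shows that Theorem 2(b) fails for the perfect conductor. I have not tried to minimize $m$.

The key step, in §3, is that an arbitrary Lipschitz conductor absorbs trapped waves on the time scale $1/\varepsilon$. This replaces the Morawetz estimates of [NN]. In §4 it reduces the theorems to coercive elliptic problems, which we treat in §§5 and 6. The passage between frequency and time follows the general strategy of [BH, NV, NN].

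## 2. Preliminaries

Inner products are linear in the first argument. We write $(\cdot,\cdot)_U$ in $L^2(U)$ and $\langle\cdot,\cdot\rangle$ in $L^2(\Gamma)$, and omit $U=\mathbb R^n$. Forms on $O$ are extended by zero when necessary. The space $H(d,U)$ has inner product $(\varphi,\psi)_{1,U}=(\varphi,\psi)_U+(d\varphi,d\psi)_U$. Green's formula is
$$(\omega,d\varphi)_\Omega-(d^*\omega,\varphi)_\Omega=\langle\nu\lrcorner\omega,\gamma\varphi\rangle,$$
with the opposite sign in $O$.

We use three standard facts about Lipschitz sets.

* **(F1)** There is a bounded extension operator $H(d,\Omega)\to H(d,\mathbb R^n)$ [HLZ]. The closure $H_0$ of $C_c^\infty(O)$ in $H(d,O)$ consists of the elements of $H(d,\mathbb R^n)$ that vanish in $\Omega$.
* **(F2)** The space $dH^1(\Omega)$ is closed in $L^2(\Omega)$ [CM]. By extending a potential, every closed $\psi\in L^2(\mathbb R^n)$ therefore agrees in $\Omega$ with a closed $\psi_1\in L^2(\mathbb R^n)$ satisfying $\|\psi_1\|\le C\|\psi\|_\Omega$.
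* **(F3)** There is a field $X\in C_c^\infty(B_0)$ that is uniformly transversal to $\Gamma$ and points into $\Omega$. Its flow $\Psi_t$ gives a bi-Lipschitz collar $(x,t)\mapsto\Psi_t(x)$ of $\Gamma$ [HMT]. In particular, for small $t>0$, $\Psi_t$ maps the $ct$-neighbourhood of $\Omega$ into $\Omega$.

Let $V\subset H(d,O)$ be the completion of $C_c^\infty(\overline O)$ in the norm $\|\varphi\|_{1,O}+\|\gamma\varphi\|_\Gamma$. It contains $H_0$ and $H^1(O)$.

Call $\mathcal D=\delta(I+K(s))$ *admissible* if $K$ is a holomorphic family of operators on $L^2_{\rm tan}(\Gamma)$ with $\|K(s)\|\le\frac12$ for $\operatorname{Re}s>0$. Since $|\arg\delta|,|\arg z|<\pi/4$, we then have
$$\operatorname{Re}\langle\mathcal Dh,h\rangle\ge\tfrac15|\delta|\|h\|_\Gamma^2,\qquad \operatorname{Re}\langle s\mathcal Dh,h\rangle\ge\tfrac15|z|\|h\|_\Gamma^2.\tag{4}$$

Write $s=\eta+ik$. We keep the letters $u,v,f$ for Laplace transforms when no confusion is possible. The transformed problems are
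$$(du,d\varphi)+s^2(u,\varphi)+s\varepsilon^{-2}(u,\varphi)_\Omega=(f,\varphi)\qquad\forall\varphi\in H(d,\mathbb R^n),\tag{E}$$
$$(dv,d\varphi)_O+s^2(v,\varphi)_O+\langle\mathcal D^{-1}\gamma v,\gamma\varphi\rangle=(f,\varphi)_O\qquad\forall\varphi\in V.\tag{I}$$
Let $P$ denote the power, $\operatorname{Re}(f,su)$ or $\operatorname{Re}(f,sv)$. With $h=\mathcal D^{-1}\gamma v$, testing with $su$ and $sv$ gives, respectively,
$$\begin{aligned}P&=\eta(\|du\|^2+\|su\|^2)+\varepsilon^{-2}\|su\|_\Omega^2,\\ P&\ge\eta(\|dv\|_O^2+\|sv\|_O^2)+\tfrac15|z|\|h\|_\Gamma^2.\end{aligned}\tag{5}$$

Call a Hilbert-space-valued function of time *regular* if it vanishes for $t<0$ and its product with $e^{-\eta t}$ lies in $H^\infty(\mathbb R)$ for every $\eta>0$. Equivalently, its transform is holomorphic and rapidly decreasing in each half-plane $\operatorname{Re}s\ge\eta>0$.

**Lemma 4.** *Let $\mathcal D$ be admissible, and let $f$ be regular with values in $L^2(O)$. Then (2) has a unique regular $V$-valued solution, and*
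$$\tfrac12\|v(t)\|_{\mathcal E}^2\le\operatorname{Re}\int_0^t(f,\partial_tv)_O,\qquad \|v(t)\|_{\mathcal E}\le\int_0^t\|f\|_O.\tag{6}$$

*Proof.* By (5), the form in (I), multiplied by $\bar s$, is coercive on $V$. Its inverse is holomorphic in $s$ and polynomially bounded on each half-plane $\operatorname{Re}s\ge\eta$. This gives existence and uniqueness.

Put $e=\partial_t\gamma v$ and $Y=(s\mathcal D)^{-1}$. The boundary term in the energy identity is $\operatorname{Re}\int_0^t\langle Y(\partial_t)e,e\rangle$. By (4) and Plancherel's theorem, $Y(\partial_t)$ is bounded and accretive on $L^2(e^{-2\eta t}dt)$. It is also causal. Applying it to $1_{[0,t]}e$ and letting $\eta\to0$ shows that the boundary term is nonnegative. This proves the first inequality, and Gronwall's lemma gives the second. ∎

The same inequalities hold for (1). They extend both solution operators to sources in $L^1_{\rm loc}([0,\infty);L^2(O))$.

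**Convention.** From now on, estimates concern $0<\eta\le1$. Put $\rho=|s|+|s|^{-1}$, and write
$$A\lesssim B\quad\text{if}\quad A\le C\rho^CB.$$
Call $s$ *good* if $C_*\varepsilon\rho^{C_*}\le1$, and *bad* otherwise. Here $C_*$ is a large constant, which will be increased finitely many times.

For bad $s$ we have $\varepsilon^{-1}\lesssim1$, so fixed powers of $\varepsilon$ cost nothing. For good $s$, both $\delta$ and $z$ are small, and
$$\kappa:=(s^2+s\varepsilon^{-2})^{1/2}=\delta^{-1}(1+z^2)^{1/2}\quad\text{satisfies}\quad|\arg\kappa|\le\tfrac\pi3,\quad|\kappa|\ge|\delta|^{-1}.\tag{7}$$
In this sector, $|a+\kappa^2b|\ge\frac12(a+|\kappa|^2b)$ for all $a,b\ge0$.

## 3. Absorption in arbitrary geometry

Let $\mathcal N_0\subset H_0$ be the space of closed $L^2$ forms on $\mathbb R^n$ that vanish in $\Omega$. Let $\Pi_0$ be the orthogonal projection onto it.

**Lemma 5.** *If $\varphi\in L^2(\mathbb R^n)$, $d\varphi=\omega_1+\omega_2$, $j\ge0$ and $0<\tau\le1$, then*
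$$\|\varphi\|\le C_j\bigl(\tau^{-j}\|\varphi\|_{H^{-j}}+\tau\|\omega_1\|+\|\omega_2\|_{H^{-1}}+\|\varphi\|_\Omega+\|\Pi_0\varphi\|\bigr).$$

*Proof.* Write $\varphi=\varphi_1+\psi$, with $\psi$ closed and $\varphi_1$ orthogonal to all closed forms. The spatial Fourier transforms satisfy $|\xi||\widehat{\varphi_1}|=|\widehat{d\varphi}|$. Splitting at $|\xi|=1/\tau$ bounds $\|\varphi_1\|$ by the first three terms.

With $\psi_1$ from (F2), we have $\psi-\psi_1\in\mathcal N_0$. Hence
$$\operatorname{dist}(\varphi,\mathcal N_0)\le\|\varphi_1\|+\|\psi_1\|\le C(\|\varphi_1\|+\|\varphi\|_\Omega).\qquad∎$$

**Proposition 6.** *Let $B$ be a ball containing $\overline\Omega$ and $\operatorname{supp}f$. Let $u$ solve either (E), or (I) with an admissible $\mathcal D$. Then*
$$(\varepsilon+\eta)\|u\|_B^2\lesssim P+\|f\|^2,\qquad \|u\|_B\lesssim(\varepsilon+\eta)^{-1}\|f\|.\tag{8}$$

*Proof.* Put $Z=\|f\|+(P/\varepsilon)^{1/2}$. It suffices to prove $\|u\|_B\lesssim Z$. Indeed, (5) supplies the term with $\eta$, and $P\le|s|\|f\|\|u\|_B$ then gives the second inequality.

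*Step 1: the equivalent free-space source.* Let $J=(d^*d+s^2)u$ in $\mathbb R^n$. It is supported in $B$. We claim that
$$\|J\|_{H^{-n-1}}\lesssim Z.\tag{9}$$

For (I), Green's formula gives
$$(J,\varphi)=(f,\varphi)-\langle h,\gamma\varphi\rangle+\langle\gamma u,\partial_\nu\varphi\rangle.$$
By (5), $\|h\|_\Gamma+\|\gamma u\|_\Gamma\lesssim Z$, so (9) holds.

For (E), $J=f-s\varepsilon^{-2}1_\Omega u$, and $\|u\|_\Omega\lesssim\varepsilon P^{1/2}$. So (9) follows once we show
$$\|u\|_{L^1(\Omega)}\lesssim\varepsilon^{1/2}\|u\|_\Omega.$$
This is trivial for bad $s$. Let $s$ be good, and put $\varrho=\operatorname{dist}(\cdot,O)$. In $\Omega$ we have $d^*u=0$, so $(-\Delta+\kappa^2)u=0$ componentwise. Test with $(\varrho-a)_+^2u$ and let $a\downarrow0$. This gives
$$\tfrac12\bigl(\|\varrho\nabla u\|_\Omega^2+|\kappa|^2\|\varrho u\|_\Omega^2\bigr)\le2\|\varrho\nabla u\|_\Omega\|u\|_\Omega,$$
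and hence $|\kappa|\|\varrho u\|_\Omega\le2\|u\|_\Omega$. Since $\Gamma$ is Lipschitz, $\int_\Omega(1+|\kappa|\varrho)^{-2}\le C/|\kappa|$. Cauchy–Schwarz now yields $\|u\|_{L^1(\Omega)}\le C|\kappa|^{-1/2}\|u\|_\Omega$, as required.

*Step 2: a weak bound.* Since $s^2d^*u=d^*J$,
$$u=G_s*(J+s^{-2}dd^*J),$$
where $G_s$ is the decaying fundamental solution of $-\Delta+s^2$. Its Bessel-function formula shows that its $L^1$ norm on a fixed ball is $\lesssim1$. The same holds for each of its derivatives in the supremum norm on compact sets away from $0$.

Choose $\chi_1\in C_c^\infty$ equal to $1$ near $\overline B$, and put $u_1=\chi_1u$. By (9),
$$\|u_1\|_{H^{-n-3}}+\|u\|_{C^1(\operatorname{supp}d\chi_1)}\lesssim Z.$$
Thus $u_1$ solves the same problem as $u$, with a source $f_1=f+[d^*d,\chi_1]u$ of norm $\lesssim Z$.

*Step 3: the $L^2$ bound.* For (E) take $\omega_1=du_1$ and $\omega_2=0$. For (I) take $\omega_1=1_Odu_1$ and $\omega_2=\nu\wedge\gamma u\,dS$. In both cases $\|\omega_2\|_{H^{-1}}+\|u_1\|_\Omega\lesssim Z$.

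Testing the equation with $u_1$ and using (5) gives $\|\omega_1\|\lesssim\|u_1\|+Z$. Testing with $\mathcal N_0$ gives $s^2\Pi_0u_1=\Pi_0f_1$. Lemma 5 therefore yields
$$\|u_1\|\lesssim\tau^{-n-3}Z+\tau\|u_1\|.$$
Choose $\tau=(C\rho^C)^{-1}$ with $C$ large, and absorb the last term. ∎

## 4. Reduction to a coercive problem

Let $\mathcal D$ be admissible. By (4), the problem
$$(R^{\mathcal D}g,\varphi)_{1,O}+\langle\mathcal D^{-1}\gamma R^{\mathcal D}g,\gamma\varphi\rangle=(g,\varphi)_O\qquad\forall\varphi\in V$$
defines $R^{\mathcal D}g\in V$, with $\|R^{\mathcal D}g\|_{1,O}\le\|g\|_O$.

Fix $\chi\in C_c^\infty$ equal to $1$ near $\overline{B_0}$, and an open ball $B\supset\operatorname{supp}\chi$. Let $u$ solve (E), with $f\in H^q(O)$ supported in $\overline{B_0}$. In $O$ define
$$\tilde f=(d^*d+1)(\chi u)=f+(1-s^2)\chi u+[d^*d,\chi]u,\qquad w=\chi u-R^{\mathcal D}\tilde f.\tag{10}$$
Put $\mathcal U=\|f\|_{H^q(O)}+\|u\|_B$. Outside $\overline{B_0}$ we have $(-\Delta+s^2)u=0$, so interior regularity controls the commutator. Testing the equation for $\chi u$ with $\chi u$ and using (5) then gives
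$$\|\tilde f\|_O+\|\chi u\|_{1,\mathbb R^n}+\varepsilon^{-1}\|u\|_\Omega+\|w\|_{1,O}\lesssim\mathcal U.\tag{11}$$

**Proposition 7.** *Suppose that, for good $s$,*
$$\|w\|_O\lesssim\beta\,\mathcal U,\qquad\|dw\|_O\lesssim\beta'\,\mathcal U,\tag{12}$$
*where $\beta(\varepsilon)$ and $\beta'(\varepsilon)$ are bounded below by a power of $\varepsilon$. Then there is an $m$ such that, for all $m$-sources and with $\Lambda=\theta_\varepsilon(t)/\varepsilon$,*
$$\|\partial_t(u-v)(t)\|_O+\|d(u-v)(t)\|_{O'}\le C\beta\Lambda[f]_{m,q},$$
$$\|d(u-v)(t)\|_O\le C\bigl(\beta\Lambda+\beta'\Lambda^{1/2}\bigr)[f]_{m,q}.$$

*Proof.* By (11), the bounds (12) also hold for bad $s$. Fix $t$ and take $\eta=1/(1+t)$. Then $(\varepsilon+\eta)^{-1}\le\Lambda$ and $\Lambda\ge1$.

For each integer $j$ with $|j|\le m$, the function $\partial_t^ju$ solves (1) with source $\partial_t^jf$. Negative powers mean integration from $0$. By Plancherel's theorem and (6),
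$$\int_{\mathbb R}|s|^{2j}P\,dk=2\pi\operatorname{Re}\int_0^\infty e^{-2\eta t'}(\partial_t^jf,\partial_t^{j+1}u)\,dt'\le2\pi[f]_{m,q}^2.$$
Also $P\ge0$, $\|f(s)\|_{H^q}\le C\rho^{-m}[f]_{m,q}$, and $\int\rho^{-2}dk\le C$. So (8) gives, for any fixed $a$ and $m$ large enough,
$$\int_{\mathbb R}\rho^a\,\mathcal U^2\,dk\le C\Lambda[f]_{m,q}^2.\tag{13}$$

In $O$ we have $(d^*d+1)w=0$, and hence $(-\Delta+1)w=0$. Set
$$g=(d^*d+s^2)(\chi w)=(s^2-1)\chi w+[d^*d,\chi]w.$$
It is supported in $B$, and interior regularity gives $\|g\|_O+\|d(\chi w)\|_{O'}\lesssim\|w\|_O$.

Near $\Gamma$, $u-\chi w$ equals $R^{\mathcal D}\tilde f$. It therefore solves (I) with source $f-g$. Consequently
$$u-v=\chi w-y,$$
where $y$ solves (I) with source $g$. All these functions are holomorphic in $s$ and rapidly decreasing, so they are transforms of regular functions of time.

By (6), Plancherel's theorem, (8) applied to $y$, and (13),
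$$\begin{aligned}\|y(t)\|_{\mathcal E}^2&\le C\Bigl(\int\|g\|_O^2\,dk\Bigr)^{1/2}\Bigl(\int\|sy\|_B^2\,dk\Bigr)^{1/2}\\&\le C\Lambda\int\rho^C\|g\|_O^2\,dk\le C\beta^2\Lambda^2[f]_{m,q}^2.\end{aligned}$$

Finally, Laplace inversion, Cauchy–Schwarz and (13) give
$$\|\partial_t(\chi w)(t)\|_O+\|d(\chi w)(t)\|_{O'}\le C\beta\Lambda^{1/2}[f]_{m,q}.$$
The same argument bounds $\|d(\chi w)(t)\|_O$, with $\beta+\beta'$ in place of $\beta$. ∎

## 5. Lipschitz conductors

### 5.1 Two trace estimates

For $h\in L^2_{\rm tan}(\Gamma)$, let $\|h\|_*$ be the supremum of $|\langle h,\gamma\varphi\rangle|$ over smooth $\varphi$ with $\|\varphi\|_{1,\Omega}\le1$. When it is finite, the pairing extends by continuity to $H(d,\mathbb R^n)$. Green's formula gives $\|\nu\lrcorner\omega\|_*\le C\|\omega\|_{H^1(\Omega)}$.

**Lemma 8.** *For small $\tau>0$,*
$$|\langle h,\gamma\varphi\rangle|\le C\bigl(\tau^{1/2}\|h\|_\Gamma+\tau\|h\|_*\bigr)\bigl(\|d\varphi\|_\Omega+\tau^{-1}\|\varphi\|_\Omega\bigr).$$

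*Proof.* Let $\varphi$ be smooth, and denote the last factor by $W$. Put
$$\varphi_1=\frac1\tau\int_0^\tau\Psi_t^*\varphi\,dt-\int_0^\tau\Bigl(1-\frac t\tau\Bigr)\Psi_t^*(X\lrcorner d\varphi)\,dt.$$
By Cartan's formula, $\varphi-\varphi_1$ is exact. By (F3) and Cauchy–Schwarz,
$$\|\varphi_1\|_\Gamma\le C\tau^{1/2}W,\qquad\|\varphi-\varphi_1\|_{1,\Omega}=\|\varphi-\varphi_1\|_\Omega\le C\tau W.$$
Pair $h$ with the two pieces separately. ∎

Let $R_0=(A_0+1)^{-1}$. Thus $R_0f\in H_0$, and $(R_0f,\varphi)_{1,O}=(f,\varphi)_O$ for all $\varphi\in H_0$. The next lemma concerns the surface current of a perfect conductor. Its proof uses domain variations in the manner of Savaré [S].

**Lemma 9.** *There is a compact operator $S:L^2(O)\to L^2_{\rm tan}(\Gamma)$ such that $\|Sf\|_*\le C\|f\|_O$ and*
$$\langle Sf,\gamma\varphi\rangle=(f,\varphi)_O-(R_0f,\varphi)_{1,O}\tag{14}$$
*for $\varphi\in V$ and for $\varphi\in H(d,\mathbb R^n)$.*

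*Proof.* Let $\omega=dR_0f$. It is closed in $\mathbb R^n$, vanishes in $\Omega$, and satisfies $\|\omega\|+\|d^*\omega\|_O\le C\|f\|$. By Cartan's formula,
$$\Psi_\tau^*\omega-\omega=d\alpha,\qquad\alpha=\int_0^\tau\Psi_t^*(X\lrcorner\omega)\,dt.$$
The form $\alpha$ vanishes in $\Omega$, so $\alpha\in H_0$. Also $\|\alpha\|\le C\tau\|\omega\|_{B_0}$. Hence
$$\|\Psi_\tau^*\omega-\omega\|^2=\|\Psi_\tau^*\omega\|^2-\|\omega\|^2-2\operatorname{Re}(d^*\omega,\alpha)_O\le C\tau\|f\|\|\omega\|_{B_0}.$$
Since $\Psi_\tau^*\omega$ vanishes within distance $c\tau$ of $\Gamma$,
$$\int_{\operatorname{dist}(x,\Gamma)<\tau}|\omega|^2\le C\tau\|f\|\|\omega\|_{B_0}.\tag{15}$$
Interior $H^1$ regularity and (15) show that $f\mapsto\omega\in L^2(B_0)$ is compact.

The right side of (14) is $\ell(\varphi)=(d^*\omega,\varphi)_O-(\omega,d\varphi)_O$. It vanishes on $H_0$. By (F1), $|\ell(\varphi)|\le C\|f\|\|\varphi\|_{1,\Omega}$ for $\varphi\in H(d,\mathbb R^n)$.

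Now let $\varphi$ be smooth and supported in a chart where $O=\{x_n>g(x')\}$. Put $\psi_\tau=(1-(x_n-g(x'))/\tau)_+$ in $O$. As $\tau\to0$,
$$\ell(\varphi)=\ell(\psi_\tau\varphi)=-(\omega,d\psi_\tau\wedge\varphi)_O+o(1).$$
On its support, $d\psi_\tau=-\tau^{-1}(1+|\nabla g|^2)^{1/2}\nu(x')$. By (15) and a partition of unity,
$$|\ell(\varphi)|\le C\|f\|^{1/2}\|\omega\|_{B_0}^{1/2}\|\gamma\varphi\|_\Gamma$$
for all smooth $\varphi$. This defines $Sf$, with $\|Sf\|_\Gamma^2\le C\|f\|\|\omega\|_{B_0}$, and so $S$ is compact. Identity (14) extends by density. ∎

### 5.2 The large-conductivity limit

In this subsection $\kappa$ is a large free parameter with $|\arg\kappa|\le\pi/3$, and $\tau=1/|\kappa|$. Consider the two forms
$$b(\varphi,\psi)=(\varphi,\psi)_{1,O}+(d\varphi,d\psi)_\Omega+\kappa^2(\varphi,\psi)_\Omega\quad\text{on }H(d,\mathbb R^n),$$
$$b'(\varphi,\psi)=(\varphi,\psi)_{1,O}+\kappa\langle\gamma\varphi,\gamma\psi\rangle\quad\text{on }V.$$
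Let $R_\kappa$ and $R_\kappa'$ be their solution operators for sources in $L^2(O)$, restricted to $O$.

**Proposition 10.** *For $R=R_\kappa$ and for $R=R_\kappa'$, in the operator norm of $L^2(O)$,*
$$\|R-R_0-\kappa^{-1}S^*S\|+\|d(R-R_0)\|^2\le\tau\mu_0(\tau),$$
*where $\mu_0$ is bounded, nondecreasing, and tends to $0$ with $\tau$. In the setting of Theorem 2(c), one can take $\mu_0(\tau)=C\tau^{2r-1}$.*

*Proof.* For either form, let $\|\cdot\|_\kappa$ be the norm obtained by replacing $\kappa$ with $|\kappa|$. Both forms are uniformly coercive in these norms. Moreover,
$$|\langle h,\gamma\varphi\rangle|\le C\tau^{1/2}\bigl(\|h\|_\Gamma+\tau^{1/2}\|h\|_*\bigr)\|\varphi\|_\kappa.\tag{16}$$
This is Lemma 8 for $b$, and it is immediate for $b'$.

Let $y_h$ solve $b(y_h,\varphi)=\langle h,\gamma\varphi\rangle$ for all $\varphi$, or the same equation with $b'$. By (14), $(R-R_0)f=y_{Sf}$ in $O$. Since $y_h$ is orthogonal to $H_0$ in $H(d,O)$, (14) also gives
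$$((R-R_0)f,f')_O=\langle\gamma y_{Sf},Sf'\rangle.\tag{17}$$

*The Lipschitz case.* The image under $S$ of the unit ball is precompact in $L^2(\Gamma)$ and bounded in $\|\cdot\|_*$. By (16) and a finite net, it suffices to prove, for fixed $h,h'$ in this image, that
$$\kappa\langle\gamma y_h,h'\rangle\to\langle h,h'\rangle,\qquad\tau^{-1/2}\|dy_h\|_O\to0.\tag{18}$$

Given $\vartheta>0$, choose forms $\alpha,\omega\in C_c^\infty(\mathbb R^n)$ with $\|\alpha-h\|_\Gamma+\|\omega-\nu\wedge h\|_\Gamma\le\vartheta$. With $\varrho=\operatorname{dist}(\cdot,O)$, put
$$\tilde y=\kappa^{-1}e^{-\kappa\varrho}\alpha,\qquad\tilde\omega=e^{-\kappa\varrho}\omega.$$
Green's formula gives
$$b(\tilde y,\varphi)-\langle\nu\lrcorner\tilde\omega,\gamma\varphi\rangle=(\tilde y,\varphi)_{1,O}+(d\tilde y-\tilde\omega,d\varphi)_\Omega+(d^*\tilde\omega+\kappa^2\tilde y,\varphi)_\Omega.\tag{19}$$
Here $\|\tilde y\|_{1,O}=O(\tau)$, and in $\Omega$,
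$$d\tilde y-\tilde\omega=e^{-\kappa\varrho}\bigl(-d\varrho\wedge\alpha-\omega+O(\tau)\bigr),$$
$$d^*\tilde\omega+\kappa^2\tilde y=\kappa e^{-\kappa\varrho}\bigl(\nabla\varrho\lrcorner\omega+\alpha+O(\tau)\bigr).$$

At almost every $x_0\in\Gamma$, the blow-up of $\Omega$ is a half-space. Since $-\nabla\varrho$ points to the nearest boundary point, $\nabla\varrho(x)\to-\nu(x_0)$ as $x\to x_0$ nontangentially through points of differentiability. Integrate along vertical lines in graph charts and use dominated convergence. For every continuous $G\ge0$ this gives
$$\limsup_{\tau\to0}\frac1\tau\int_\Omega|e^{-\kappa\varrho}|^2G(x,\nabla\varrho)\,dx\le C\int_\Gamma G(x,-\nu)\,dS.$$

The $L^2(\Gamma)$ norms of $\nu\wedge\alpha-\omega$, $\alpha-\nu\lrcorner\omega$ and $h-\nu\lrcorner\omega$ are at most $\vartheta$. So (16), (19) and coercivity yield
$$\limsup_{\tau\to0}\tau^{-1/2}\|y_h-\tilde y\|_\kappa\le C\vartheta.$$
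The same bound holds for $b'$, because
$$b'(\tilde y,\varphi)-\langle h,\gamma\varphi\rangle=(\tilde y,\varphi)_{1,O}+\langle\kappa\gamma\tilde y-h,\gamma\varphi\rangle.\tag{20}$$
Since $\kappa\gamma\tilde y=\gamma\alpha$ and $\vartheta$ is arbitrary, (16) now gives (18).

*The polyhedral case.* Put $\sigma=r_0-\frac12\in(0,\frac12)$ and $a=\tau\log^2(1/\tau)$. For $\|f\|\le1$, the current $h=Sf=\nu\lrcorner dR_0f$ is bounded in $H^\sigma$ of each face.

On each face, set $h$ to zero within distance $2a$ of the edges, and then mollify at scale $a$. The result $h_1$ is smooth, tangential, and supported at distance at least $a$ from the edges of that face. Because $\sigma<\frac12$, the fractional Hardy inequality and the usual mollifier bounds give
$$\|h-h_1\|_\Gamma\le Ca^\sigma,\qquad\|h_1\|_{H^j}\le Ca^{\sigma-j}\quad(j=\tfrac12,1).$$
Thus $h_1$ and $\nu\wedge h_1$ have $H^1$ extensions of norm at most $Ca^{\sigma-1/2}$. In particular $\|h_1\|_*\le Ca^{\sigma-1/2}$.

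In $O$, let $\tilde y$ be $\kappa^{-1}$ times the extension of $h_1$. The prisms of height $ca$ beneath the supports of $h_1$ are disjoint and lie in $\Omega$. In them, with $\varrho$ the depth below the face, put
$$\tilde y=\kappa^{-1}e^{-\kappa\varrho}\zeta(\varrho/a)h_1,\qquad\tilde\omega=e^{-\kappa\varrho}\zeta(\varrho/a)\,\nu\wedge h_1.$$
Here $\zeta\in C_c^\infty(-c,c)$ equals $1$ near $0$. Both forms are zero elsewhere in $\Omega$.

The errors due to $\zeta$ are $O(\tau^\infty)$. The leading terms in (19) cancel, so
$$\|d\tilde y-\tilde\omega\|_\Omega+\tau\|d^*\tilde\omega+\kappa^2\tilde y\|_\Omega\le C\tau^{3/2}a^{\sigma-1},\qquad\|\tilde y\|_{1,O}\le C\tau a^{\sigma-1/2}.$$
Apply (16) to $h-h_1$. We obtain
$$|b(\tilde y,\varphi)-\langle h,\gamma\varphi\rangle|\le Ca^{r_0}\|\varphi\|_\kappa,\qquad\|y_h-\tilde y\|_\kappa\le Ca^{r_0}.\tag{21}$$
In particular $\|dy_h\|_O\le Ca^{r_0}$.

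Construct $\tilde y'$ in the same way from $h'$ and $\bar\kappa$. Direct integration gives
$$b(\tilde y,\tilde y')=\kappa^{-1}\langle h_1,h_1'\rangle+O(\tau^3a^{2\sigma-2}+\tau^2a^{2\sigma-1}).$$
Use the adjoint version of (21) with $\varphi=y_h-\tilde y$. This yields
$$\begin{aligned}\langle\gamma y_h,h'\rangle&=\langle\gamma\tilde y,h'\rangle+\langle h,\gamma\tilde y'\rangle-b(\tilde y,\tilde y')+O(a^{2r_0})\\&=\kappa^{-1}\bigl(\langle h,h'\rangle-\langle h-h_1,h'-h_1'\rangle\bigr)+O(a^{2r_0})\\&=\kappa^{-1}\langle h,h'\rangle+O(a^{2r_0}).\end{aligned}$$
For $b'$, (20) gives (21), and the remaining computation is identical. Since $a^{2r_0}\le C\tau^{2r}$, (17) completes the proof. ∎

### 5.3 Proof of Theorem 2

*Parts (a) and (c).* Let $s$ be good and let $\kappa$ be as in (7). In (10) we have $\chi u=R_\kappa\tilde f$, so
$$w=(R_\kappa-R'_{1/\delta})\tilde f.$$
Also $|\kappa^{-1}-\delta|\lesssim\varepsilon^3$ and $|\kappa|^{-1}\le|\delta|\le\varepsilon\rho^{1/2}\le\varepsilon^{1/2}$.

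Proposition 10 and (11) give (12) with $\beta=\varepsilon\mu$ and $\beta'=(\varepsilon\mu)^{1/2}$. In general we take $\mu=\mu_0(\varepsilon^{1/2})+\varepsilon$, and for polyhedra $\mu=\varepsilon^{2r-1}$. Now apply Proposition 7.

*Part (b).* Let $\mathcal G\subset L^1((0,\infty);L^2(O))$ be the set of sources for which the conclusion holds. By (6) it is a closed subspace. By (a) it contains all $m$-sources, for every $B_0$.

The annihilator of these sources in $L^\infty((0,\infty);L^2(O))$ consists of bounded polynomials in $t$, that is, of constants. Hence $\mathcal G$ contains every $f$ with $\int f\,dt=0$. It remains to show that the integrals of elements of $\mathcal G$ are dense in $L^2(O)$. We show that they include $\ker A_0$ and $\operatorname{ran}A_0$.

Fix a real $\psi\in C_c^\infty(0,1)$ with integral $1$. If $\varphi\in\ker A_0=\mathcal N_0$, the source $\psi\varphi$ gives $u=v=(\partial_t^{-2}\psi)\varphi$. So it belongs to $\mathcal G$.

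If $\varphi\in D(A_0)$, take $f=\psi''\varphi+\psi A_0\varphi$. Its integral is $A_0\varphi$, and its perfect-conductor solution is $\psi\varphi$. For fixed $s$ with $\eta=1$, we have $u=R_\kappa(f+(1-s^2)u)$ in $O$. By (5) and Proposition 10,
$$u-R_0\bigl(f+(1-s^2)u\bigr)\to0\quad\text{in }H(d,O).$$
The operator $I-(1-s^2)R_0$ is invertible on $L^2(O)$. Hence $u\to(A_0+s^2)^{-1}f$ in $L^2(O)$, and then in $H(d,O)$. The same holds for $v$.

By dominated convergence, $u$ and $v$ tend to $\psi\varphi$ in energy, uniformly on $[0,1]$. For $t\ge1$, (6) bounds their energies by the work done on $[0,1]$. This work tends to $\operatorname{Re}\int_0^1(f,\psi'\varphi)\,dt=0$. Hence $f\in\mathcal G$. ∎

## 6. Smooth conductors

### 6.1 The operators $P_j$

We rederive the boundary-layer expansion of [HJN1, HJN2] in a form that shows the orders of the operators.

Let $y$ be the depth in a collar of $\Gamma$ inside $\Omega$. Write $u=a+dy\wedge b$, where $a(y)$ and $b(y)$ are forms on $\Gamma$. Then
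$$du=d_\Gamma a+dy\wedge(\partial_ya-d_\Gamma b).$$
The inner product at depth $y$ is $\langle g_y\,\cdot,\cdot\rangle$, where $g_y$ is a smooth positive bundle endomorphism with $g_0=I$.

Put $c=-g_y(\partial_ya-d_\Gamma b)$, so that $c(0)=\partial_\nu u$. The equation $d^*du+\kappa^2u=0$ becomes
$$\partial_yc+d_\Gamma^*g_yd_\Gamma a+\kappa^2g_ya=0,\qquad b=-\kappa^{-2}g_y^{-1}d_\Gamma^*c.\tag{22}$$
With $A=\kappa a$ and $Y=\kappa y$, these relations read
$$\begin{aligned}\partial_YA&=-\bigl(g_y^{-1}+\kappa^{-2}d_\Gamma g_y^{-1}d_\Gamma^*\bigr)c,\\ \partial_Yc&=-\bigl(g_y+\kappa^{-2}d_\Gamma^*g_yd_\Gamma\bigr)A.\end{aligned}\tag{23}$$

Expand $g_y$ in Taylor series at $0$, with $y=Y/\kappa$. In (23), the coefficient of $\kappa^{-j}$ is polynomial in $Y$ and has tangential order at most $j$. We seek a formal solution $\sum\kappa^{-j}(A_j,c_j)$ in which each term is $e^{-Y}$ times a polynomial, with $c_0(0)=h$ and $c_j(0)=0$ for $j\ge1$.

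At step $j$, the earlier terms determine $(\partial_Y-1)(A_j-c_j)$ and $(\partial_Y+1)(A_j+c_j)$. On functions of the stated form, $\partial_Y-1$ is bijective, and $\partial_Y+1$ is onto with kernel spanned by $e^{-Y}$. So the value of $c_j(0)$ determines a unique solution. Define
$$P_jh=A_j(0).$$
By induction, $P_j$ and the coefficients of $A_j,c_j$ are differential operators of order at most $j$ acting on $h$. For example, $P_0=I$ and $P_1=-\frac12\partial_yg_y|_{y=0}$.

**Lemma 11.** *Let $s$ be good. Let $u\in H(d,\Omega)$ solve $d^*du+\kappa^2u=0$, with $\partial_\nu u=h\in H^{N+3}(\Gamma)$. Then there is $\tilde u\in H^1(\Omega)$ such that*
$$\|u-\tilde u\|_{1,\Omega}+\|\gamma\tilde u-\delta(I+Q_N)h\|_{H^1(\Gamma)}\lesssim\varepsilon^{N+1}\|h\|_{H^{N+3}(\Gamma)}.$$

*Proof.* Truncate the series for $A$ and $c$ after $j=N+1$, and multiply by a fixed cutoff in $y$. Put $a=A/\kappa$, define $b$ by (22), and set $\tilde u=a+dy\wedge b$.

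We have $\operatorname{Re}\kappa\ge|\kappa|/2$. By Taylor's formula, the first equation of (22) and the relation $c=-g_y(\partial_ya-d_\Gamma b)$ hold with $L^2$ errors at most $C|\kappa|^{-N-1}\|h\|_{H^{N+3}}$. Since $c(0)=h$, integration by parts gives
$$\bigl|(d\tilde u,d\varphi)_\Omega+\kappa^2(\tilde u,\varphi)_\Omega-\langle h,\gamma\varphi\rangle\bigr|\le C|\kappa|^{-N-1}\|h\|_{H^{N+3}}\|\varphi\|_{1,\Omega}.$$
The left side vanishes when $\tilde u$ is replaced by $u$. Coercivity therefore bounds $u-\tilde u$.

Finally, $\gamma\tilde u=\sum_{j\le N+1}\kappa^{-j-1}P_jh$. Expanding $\kappa^{-j-1}=\delta^{j+1}(1+z^2)^{-(j+1)/2}$ gives the trace estimate. ∎

### 6.2 The filter

**Lemma 12.** *For $M$ large, $\mathcal D_N$ is admissible for every $\varepsilon>0$. Moreover,*
$$\|(\mathcal D_N-\delta(I+Q_N))h\|_{H^1(\Gamma)}\lesssim\varepsilon^{2N+2}\|h\|_{H^{3N}(\Gamma)}.$$

*Proof.* For $\operatorname{Re}x\ge0$,
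$$|\Phi(x)|\le C(1+|x|)^{-N},\qquad|1-\Phi(x)|\le C|x|^N.$$
Both $\delta^2$ and $z^2$ lie in this half-plane, and $P_jL^{-j/2}$ is bounded on $L^2(\Gamma)$. The spectral theorem gives, for $j+2l<N$,
$$\|\delta^jz^{2l}P_j\,\Phi(M\delta^2L)\,\Phi(Mz^2)\|\le CM^{-(j+2l)/2}.$$
Every term of $Q_N$ has $j+2l\ge1$. So $\|K\|\le CM^{-1/2}\le\frac12$ for large $M$. The filters are polynomials in resolvents, and hence are holomorphic in $s$.

For the second claim, the spectral theorem gives
$$\|(I-\Phi(M\delta^2L)\Phi(Mz^2))h\|_{H^N}\lesssim\varepsilon^{2N}\|h\|_{H^{3N}},$$
and $\|\delta Q_N\|_{H^N\to H^1}\lesssim\varepsilon^2$. ∎

Together with Lemma 4, this proves Theorem 1(a).

### 6.3 Regularity uniform in the conductivity

**Lemma 13.** *In the setting of (10), for good $s$, we have $\|\partial_\nu u\|_{H^{q-1/2}(\Gamma)}\lesssim\mathcal U$.*

*Proof.* Choose finitely many fields in $C_c^\infty(B_0)$ that are tangent to $\Gamma$ and span its tangent spaces. Their Lie derivatives $\mathcal L_i$ commute with $d$ and with $1_\Omega$. The operators $\mathcal L_i^\sharp=-\mathcal L_i^*=*^{-1}\mathcal L_i*$ commute with $d^*$ and with $1_\Omega$, and differ from $\mathcal L_i$ by smooth matrices. For a word $I$ in the indices $i$, put $u_I=\mathcal L_I(\chi u)$.

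First we check that $u_I\in H(d,\mathbb R^n)$ for $|I|\le q$. Pull (E) back by a composition of the flows. The set $\Omega$ is preserved, and the metric depends smoothly on the flow times. The source is a $C^q$ function of these times with values in $L^2$. For fixed $s$ and $\varepsilon$, coercivity makes the pulled-back solution a $C^q$ function with values in $H(d,\mathbb R^n)$.

Now put
$$\mathcal A_j^2=\sum_{|I|\le j}\bigl(\|u_I\|^2+\|du_I\|^2+\varepsilon^{-2}\|u_I\|_\Omega^2\bigr).$$
By (11), $\mathcal A_0\lesssim\mathcal U$. For $1\le|I|=j\le q$, apply $\mathcal L_I^\sharp$ to the equation:
$$d^*(du_I+\omega')+(s^2+s\varepsilon^{-2}1_\Omega)(u_I+u')=\mathcal L_I^\sharp f.\tag{24}$$
Here $\omega'$ and $u'$ are combinations, with smooth coefficients, of the $du_{I'}$ and the $u_{I'}$ with $|I'|<j$, respectively.

Test (24) with $u_I$. Since $\operatorname{Re}s>0$, the terms $\|du_I\|^2$ and $s\varepsilon^{-2}\|u_I\|_\Omega^2$ cannot cancel. Young's inequality gives
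$$\mathcal A_j\lesssim\sum_{|I|=j}\|u_I\|+\mathcal A_{j-1}+\|f\|_{H^q(O)}.$$

Testing (24) with $\mathcal N_0$ gives $\|\Pi_0u_I\|\lesssim\mathcal A_{j-1}+\|f\|_{H^q(O)}$. Also $\|u_I\|_{H^{-1}}\le C\mathcal A_{j-1}$. Lemma 5 therefore yields
$$\mathcal A_j\lesssim(\tau+\varepsilon)\mathcal A_j+\tau^{-1}\mathcal A_{j-1}+\|f\|_{H^q(O)}.$$
Take $\tau=(C\rho^C)^{-1}$ with $C$ large. For good $s$ the first term is absorbed. By induction, $\mathcal A_q\lesssim\mathcal U$.

By (24), $\mathcal L_I^\sharp du$ and $d^*\mathcal L_I^\sharp du$ are then $\lesssim\mathcal U$ in $L^2(O\cap B_0)$, for $|I|\le q$. So the normal traces of the forms $\mathcal L_I^\sharp du$ are $\lesssim\mathcal U$ in $H^{-1/2}(\Gamma)$. Up to the Hodge star of $\Gamma$, these traces are the Lie derivatives $\mathcal L_I(*_\Gamma\partial_\nu u)$. The fields span the tangent spaces, and the lemma follows. ∎

### 6.4 Proof of Theorem 1(b)

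Take $q=3N+2$ and a good $s$. By Lemma 13, $h=\partial_\nu u$ satisfies $\|h\|_{H^{3N+1}(\Gamma)}\lesssim\mathcal U$.

Let $\tilde u$ be as in Lemma 11. Let $W$ be the sum of the (F1)-extension of $u-\tilde u$ and an $H^1$ lifting of $\gamma\tilde u-\mathcal D_Nh$. By Lemmas 11 and 12,
$$\|W\|_{1,O}\lesssim\varepsilon^{N+1}\mathcal U.$$

In $O$, the form $\chi u-W$ is the sum of an element of $H_0$ and an $H^1$ form with tangential trace $\mathcal D_Nh$. So it lies in $V$ and has that trace. Green's formula gives
$$(\chi u,\varphi)_{1,O}+\langle h,\gamma\varphi\rangle=(\tilde f,\varphi)_O\qquad\forall\varphi\in V.$$
With $w$ from (10), it follows that
$$(w-W,\varphi)_{1,O}+\langle\mathcal D_N^{-1}\gamma(w-W),\gamma\varphi\rangle=-(W,\varphi)_{1,O}.$$
By (4), $\|w\|_{1,O}\le2\|W\|_{1,O}$. Thus (12) holds with $\beta=\beta'=\varepsilon^{N+1}$, and Proposition 7 completes the proof. ∎

## 7. Proof of Theorem 3

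**(a)** Cut $f$ off smoothly in $(T,T+1)$. Then add terms $\psi_j(t)f_j(x)$, with fixed $\psi_j\in C_c^\infty(T+1,T+2)$, that cancel its first $m$ time moments. The result is an $m$-source whose norm has the stated bound. By causality, $u$ and $v$ are unchanged on $[0,T]$.

**(b)** It suffices to improve (8) to $\|u\|_B\lesssim\|f\|$, for both (E) and (I) and for every ball. The proof of Proposition 7 then works with $\Lambda=1$. For bad $s$, (8) already gives this bound.

Let $s$ be good, let $u$ solve either problem, and define $\tilde f$ as in (10). Put $w_0=\chi u-R_0\tilde f$. We claim that $\|w_0\|_O\lesssim\varepsilon\|\tilde f\|_O$.

For (E) this follows from Proposition 10. For (I), identity (14) gives
$$\|w_0\|_{1,O}^2+\langle\mathcal D^{-1}\gamma w_0,\gamma w_0\rangle=\langle S\tilde f,\gamma w_0\rangle.$$
So $\|\gamma w_0\|_\Gamma\le C|\delta|\|\tilde f\|_O$ by (4). As in (17), $w_0=S^*\gamma w_0$, which proves the claim.

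As in §4, $u-\chi w_0$ solves the perfect-conductor problem with source $f-g$, where $g$ is supported in $B$ and $\|g\|\lesssim\|w_0\|_O$. The hypothesis, together with (11) for the part in $\Omega$, gives
$$\|u\|_B\lesssim\|f\|+\varepsilon\|u\|_B.$$
For good $s$ the last term is absorbed.

**(c)** Let $f=\psi^{(m)}(t)\sin(\pi|x|)/|x|$ in the unit ball, and $f=0$ elsewhere. Here $\psi\in C_c^\infty(0,1)$ has Laplace transform $\hat\psi$ with $\hat\psi(i\pi)\ne0$. Take $s=i\pi+\eta$ with $\eta=1/T$.

Both solutions are radial. In the shell, $|x|u$ is a combination of $e^{-\kappa(|x|-1)}$ and $e^{-\kappa(2-|x|)}$. Matching with the decaying exterior solution shows that the second coefficient is $O(e^{-c/\varepsilon})$ times the first. So on $|x|=1$,
$$u=D\,\partial_\nu u,\qquad D=\frac1{\kappa+1}+O(e^{-c/\varepsilon}),\qquad \frac1{\kappa+1}=\frac{\delta}{\sqrt{1+s^2\delta^2}+\delta}.$$

The layer solution $e^{-\kappa y}/((\kappa+1)(1+y))$ shows that $P_j1=(-1)^j$ on this sphere. Thus, on constants, $\delta(I+Q_N)$ is the Taylor polynomial of degree $N$ in $\delta$ of the last fraction. By Lemma 12,
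$$D-\mathcal D_N=c_N(s^2)\,\delta^{N+1}+O(\varepsilon^{N+2}),$$
where $c_N$ is a polynomial with rational coefficients and $c_N(0)=(-1)^N$. This also holds for $N=0$. Since $\pi$ is transcendental, $c_N(-\pi^2)\ne0$. Hence $|D-\mathcal D_N|\ge c\,\varepsilon^{N+1}$ for small $\eta$ and $\varepsilon$.

In the unit ball, the solution with impedance $D$ is
$$\frac{s^m\hat\psi(s)}{s^2+\pi^2}\left(\frac{\sin\pi|x|}{|x|}+\frac{\pi D}{\Xi(D)}\,\frac{\sinh s|x|}{|x|}\right),$$
where $\Xi(D)=\sinh s+D(s\cosh s-\sinh s)$. The same formula with $\mathcal D_N$ gives $v$. Now
$$\frac D{\Xi(D)}-\frac{\mathcal D_N}{\Xi(\mathcal D_N)}=\frac{(D-\mathcal D_N)\sinh s}{\Xi(D)\,\Xi(\mathcal D_N)}.$$
Both values of $\Xi$ are $O(\eta+\varepsilon)$, and $\sinh s/(s^2+\pi^2)$ is bounded away from zero near $i\pi$. Therefore, for $\varepsilon\le\eta\le1/T_0$,
$$\int_0^\infty e^{-\eta t}\|(u-v)(t)\|_{\mathcal E}\,dt\ge\|s(u-v)(s)\|_{\{|x|<1\}}\ge c\,\varepsilon^{N+1}\eta^{-2}.$$
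Multiplying by $\eta$ gives the result. ∎
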